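\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

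\title{Global Mean-Field Variational Inference Beyond Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global guarantees for nonparametric mean-field variational inference (MFVI) have rested on convexity or contraction. We prove such guarantees for totally positive (MTP$_2$) targets, which can be arbitrarily multimodal. In dimension $m$, a particle algorithm comes within $\varepsilon m$ of the global optimum using $O(\varepsilon^{-5})$ gradient evaluations, independently of $m$. Its divergence from the target itself is bounded by the fluctuations of the gradient under product measures. We then prove a dichotomy for factor models: MFVI is solvable in polynomial time if all factors are log-concave or all are totally positive, and is NP-hard otherwise. Finally, the nonparametric family is essential, since optimizing over diagonal Gaussians is NP-hard on totally positive targets.
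\end{abstract}

\section{Introduction}\label{sec-intro}

Mean-field variational inference (MFVI) replaces a density $p\propto e^{-V}$ in $m$ variables by a solution of
\begin{equation}\label{eq-mfvi}
\min_{q\in\cQ}\KL(q\|p),
\end{equation}
where $\cQ$ is the set of all product densities \cite{BKM17}. When $V$ is strongly convex, the objective is convex along Wasserstein geodesics. This fact underlies the analysis of its gradient flow \cite{Lac23}, of coordinate ascent \cite{AL24,LZ24} and of polyhedral methods \cite{JCP25}. It also underlies the particle algorithm PAVI of Du, Wang, Zhang and Zhong \cite{DWZZ}, who name the relaxation of their regularity assumptions as an open direction.

That direction matters because variational methods are often used on multimodal posteriors. For such targets \eqref{eq-mfvi} can have many local minima, and a descent method may stop at any of them. Recent results reflect this difficulty. Nguyen and Vu \cite{NV26} show that PAVI approaches a neighborhood of the optimum whose radius is set by the failure of convexity, and does not shrink with more computation. Caprio, Corenflos and Power \cite{CCP26} prove contraction of coordinate ascent under a transport--information inequality. It is natural to ask for which non-convex potentials \eqref{eq-mfvi} can be solved globally, and whether the solution then says anything about $p$.

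\paragraph{Contributions}
We answer both questions using order in place of convexity. The target is \emph{totally positive} if $\partial_i\partial_jV\le0$ for all $i\ne j$. The diagonal of the Hessian may have any sign.
\begin{itemize}
\item \emph{Global optimization.} For totally positive targets, a particle algorithm solves \eqref{eq-mfvi} to accuracy $\varepsilon m$ with a number of gradient evaluations that does not depend on $m$ (Theorem~\ref{thm-main}). Any absolute accuracy is reached in polynomial time. No warm start, isoperimetry or weak coupling is needed.
\item \emph{Accuracy.} For these targets, the mean-field approximation is accurate as soon as each $\partial_iV$ concentrates under product measures (Theorem~\ref{thm-accuracy}). This is false for general targets. We deduce Wasserstein guarantees relative to both the optimizer and $p$ (Theorem~\ref{thm-wasserstein}).
\item \emph{A dichotomy.} Among classes of smooth factor models, log-concavity and total positivity are the only conditions under which MFVI is tractable, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{thm-dichotomy}).
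\item \emph{Parametric families can be harder.} There are totally positive targets on which our algorithm solves \eqref{eq-mfvi}, while finding a nearly optimal diagonal Gaussian is NP-hard (Theorem~\ref{thm-gaussian}).
\end{itemize}
We know of no earlier polynomial-time global guarantee for nonparametric MFVI on a class of continuous targets with strong, non-convex interactions.

\paragraph{Related work}
The closest earlier work treats binary variables. Bach \cite{Bac19} observed that the mean-field objective of a binary log-supermodular model is submodular, and hence can be minimized globally in polynomial time. Koehler \cite{Koe19} proved a corresponding result for ferromagnetic Ising models with arbitrary fields, and Jain, Koehler and Mossel \cite{JKM18} proved hardness for general Ising models. In the binary case a marginal is one number and the entropy is a separable term. Here a marginal is a function, and the entropy couples its quantiles. In addition, general submodular minimization uses a number of oracle calls that grows with the dimension \cite{Bac19,ALS20}.

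Our algorithm combines several known ideas. Lemma~\ref{lem-sweep} is a continuous form of Edmonds' greedy inequality \cite{Edm70,Bac19}, which also underlies the variational bounds of \cite{DK15}. Ordered minimizers under a varying field come from \cite{Top78,CD09}. The regret argument is that of following the perturbed leader \cite{KV05}; see \cite{HK12} for online submodular minimization. Measuring entropy through particle spacings is standard in Lagrangian schemes \cite{GT06}. Coupling two laws coordinate by coordinate is due to Knothe \cite{Kno57}. It is used for lattice inequalities in \cite{GRST21}, and Theorem~\ref{thm-wasserstein} is related to Newman's inequality for associated variables \cite{New80}.

General bounds on the mean-field error require the set of gradients of $V$ to have low complexity \cite{CD16,Eld18,Aug21}. For quadratic potentials, a small Frobenius norm suffices \cite{BM17,Aug21}. Lacker, Mukherjee and Yeung \cite{LMY24} removed the complexity condition for strongly log-concave targets, and Theorem~\ref{thm-accuracy} does so for totally positive ones. Theorem~\ref{thm-dichotomy} is in the spirit of dichotomies for valued constraint satisfaction \cite{TZ16,BMV18}, which concern finding modes. Theorem~\ref{thm-gaussian} concerns the family commonly used in black-box inference \cite{KTRGB17}, whose convergence theory assumes log-concavity \cite{KMCG25}.

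\paragraph{Outline}
Section~\ref{sec-setup} sets up the problem and gives the two consequences of total positivity that we use. Section~\ref{sec-algorithm} describes the algorithm, and Section~\ref{sec-theory} states the results. Proofs are in Section~\ref{sec-proofs}, supported by the lemmas of Section~\ref{sec-lemmas}. Section~\ref{sec-discussions} lists what remains open.

\paragraph{Notation}
We write $[k]=\{1,\dots,k\}$, and $\zero,\one$ for the all-zero and all-one vectors. Inequalities between vectors, maxima $\vee$ and minima $\wedge$ are coordinatewise. The vector $x_{<i}$ consists of the first $i-1$ coordinates of $x$, and $x_{-i}$ omits the $i$-th. The differential entropy is $H(\nu)=-\int\nu\log\nu$. The distance $\cW_1(\nu,\nu')$ is the infimum of $\EE\|X-X'\|_1$ over couplings. On the unit cube it dominates the squared $2$-Wasserstein distance.

\section{Mean-field variational inference under total positivity}\label{sec-setup}

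\subsection{Problem setup}

Unless stated otherwise, the target is $p=Z^{-1}e^{-V}$ on $[0,1]^m$, where $V$ is continuously differentiable. Any box can be rescaled to this cube, and Corollary~\ref{cor-unbounded} treats $\RR^m$. Let $\cP$ be the set of densities on the cube and $\cQ\subseteq\cP$ the set of product densities. The free energy of $\nu\in\cP$ is
\[
\cF(\nu)=\EE_\nu V-H(\nu)=\KL(\nu\|p)-\log Z .
\]
Its minimum over $\cQ$ is attained, because sublevel sets of $\KL(\cdot\|p)$ are weakly compact and product measures form a weakly closed set. We call $\cF(q)-\min_\cQ\cF$ the \emph{gap} of $q\in\cQ$.

\begin{definition}[Total positivity \cite{KR80}]
The density $p$ is totally positive, or MTP$_2$, if $V$ is submodular:
\[
V(x\vee y)+V(x\wedge y)\le V(x)+V(y)\qquad\text{for all }x,y.
\]
Equivalently, $\partial_iV$ is nonincreasing in $x_j$ whenever $j\ne i$ \cite{Top78}.
\end{definition}

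A basic example is
\begin{equation}\label{eq-example}
V(x)=\sum_{i}U_i(x_i)+\sum_{i<j}\psi_{ij}(x_i-x_j),
\end{equation}
with convex $\psi_{ij}$ and \emph{arbitrary} $U_i$. It covers spatial and temporal smoothing priors combined with any site-wise likelihood, including heavy-tailed and mixture likelihoods. It also covers double-well ferromagnets in arbitrary fields. One may add higher-order terms $-\psi(\sum_ja_jx_j)$ with $\psi$ convex and $a_j\ge0$.

\subsection{Two key properties}

A \emph{sweep} is a continuous, piecewise linear, coordinatewise nondecreasing curve $y(\tau)$ from $\zero$ to $\one$. For all but finitely many $z\in[0,1]$, there is exactly one time $\tau$ with $y_i(\tau)=z$. We set $\gamma_i(z)=\partial_iV(y(\tau))$ at that time, and call $\gamma_i$ the \emph{force profile} of coordinate $i$.

\begin{lemma}[Separable minorant]\label{lem-sweep}
If $V$ is submodular, then for every sweep and every $x\in[0,1]^m$,
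\[
V(x)\ge V(\zero)+\sum_{i=1}^m\int_0^{x_i}\gamma_i(z)\rd z .
\]
Equality holds when $x$ lies on the sweep.
\end{lemma}

Indeed, differentiating $V(x\wedge y(\tau))$ gives
\[
V(x)-V(\zero)=\sum_i\int\partial_iV\big(x\wedge y(\tau)\big)\,\dot y_i(\tau)\,1_{\{y_i(\tau)<x_i\}}\rd\tau .
\]
When $y_i<x_i$, the point $x\wedge y$ agrees with $y$ in coordinate $i$ and lies below it elsewhere. Hence $\partial_iV(x\wedge y)\ge\partial_iV(y)$, and the substitution $z=y_i(\tau)$ gives the inequality. If $x$ is on the sweep, then $x\wedge y=y$ wherever the integrand is nonzero.

The second property lifts submodularity from points to distributions. Let $U$ be uniform on $[0,1]^m$. The \emph{Knothe representation} of $\nu\in\cP$ is the vector $X\sim\nu$ defined recursively by $X_i=Q_i(U_i\mid X_{<i})$, where $Q_i(\cdot\mid x_{<i})$ is the conditional quantile function. If $\nu\in\cQ$, then $X_i$ depends on $U_i$ alone.

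\begin{lemma}[Lattice inequality]\label{lem-lattice}
Let $V$ be submodular, and let $\nu,\nu'\in\cP$ have finite entropy. Let $X,X'$ be their Knothe representations from the same $U$. The laws $\nu^+$ of $X\vee X'$ and $\nu^-$ of $X\wedge X'$ satisfy
\[
\cF(\nu^+)+\cF(\nu^-)\le\cF(\nu)+\cF(\nu').
\]
If $\nu,\nu'\in\cQ$, then $\nu^\pm\in\cQ$.
\end{lemma}

The proof is in Section~\ref{sec-lemmas}.

\section{A particle algorithm for the global optimum}\label{sec-algorithm}

Lemma~\ref{lem-sweep} says that forces recorded along any sweep give a separable lower bound on $V$, valid on the whole cube. Under a separable potential, MFVI splits into $m$ univariate problems. Our algorithm alternates between recording forces and solving these problems.

\subsection{Particles, spacings and force tables}

Fix an integer $k\ge2$. Each marginal is represented by $k$ sorted particles. Let
\[
\cC=\{x\in\RR^k:0\le x_1\le\dots\le x_k\le1\},\qquad \cC_0=\cC\cap(k^{-2}\mathbb Z)^k,
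\]
and put $x_0=0$. The following function stands in for the negative entropy:
\[
\Psi(x)=-\frac1k\sum_{j=1}^k\log\Big(k(x_j-x_{j-1})+\frac1k\Big).
\]

\begin{definition}[Density of a particle array]
For $x\in\cC$, let $\xi_j=(x_j+j/k^2)/(1+1/k)$ for $0\le j\le k$. Let $\mu_x$ be the density that spreads mass $1/k$ uniformly over each $[\xi_{j-1},\xi_j]$. For an array $X=(X_1,\dots,X_m)\in\cC^m$, define
\[
\tilde q_X=\mu_{X_1}\otimes\dots\otimes\mu_{X_m},\qquad
\cE(X)=\EE\,V(X_{1,J_1},\dots,X_{m,J_m})+\sum_{i=1}^m\Psi(X_i),
\]
where the label vector $J$ is uniform on $[k]^m$.
\end{definition}

The first term of $\cE$ is the mean of $V$ under the product of empirical measures used in \cite{DWZZ}.

\begin{definition}[Force table and response]
A force table is a collection $g=(g_j)_{j\in[k]}$ of bounded measurable functions on $[0,1]$, one for each particle. Its energy at $x\in\cC$ is
\[
g[x]=\frac1k\sum_{j=1}^k\int_0^{x_j}g_j(z)\rd z .
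\]
For $t\ge1$, the response $\sM_t(g)$ is the largest minimizer of $t\Psi(x)+g[x]$ over $\cC_0$. A real number is identified with a constant table.
\end{definition}

Lemma~\ref{lem-response} shows that $\sM_t(g)$ exists and decreases when $g$ increases. Since $\Psi$ couples only neighboring particles, dynamic programming computes $\sM_t(g)$ in $O(k^5)$ operations, whatever the shape of $g$.

\subsection{Sweeping particle VI}

In round $t$, the algorithm forms $k$ arrays $X^{t,1}\le\dots\le X^{t,k}$, called \emph{replicas}. They are the responses to the accumulated forces under $k$ increasing external fields. Let $X^{t,0}$ and $X^{t,k+1}$ be the arrays of zeros and of ones. For $J\in[k]^m$, let $y^t(\tau;J)$, $0\le\tau\le k+1$, be the sweep that is linear between integer times and satisfies
\[
y^t_i(r;J)=X^{t,r}_{i,J_i},\qquad r=0,\dots,k+1 .
\]
Its $i$-th coordinate depends on $J$ only through $J_i$.

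\begin{algorithm}[h]
{\bf Input:} Gradient $\nabla V$, bound $G>0$, integer $k\ge2$.\\
Set $T=k^2$, fields $\theta_r=G\,(r-\frac{k+1}2)$ for $r\in[k]$, and tables $\Lambda_i^0=0$ for $i\in[m]$.\\
{\bf For $t=1,\dots,T$:}\\
\hspace*{.6cm} Set $X_i^{t,r}=\sM_t(\Lambda_i^{t-1}-\theta_r)$ for all $i\in[m]$ and $r\in[k]$.\\
\hspace*{.6cm} Draw independently $\sigma_1,\dots,\sigma_m$ uniform on $[k]$, and $\zeta$ uniform on $[0,1]$.\\
\hspace*{.6cm} {\bf For $b=1,\dots,k$:}\\
\hspace*{1.2cm} Let $J_i=1+((b+\sigma_i)\bmod k)$ for $i\in[m]$, and write $y=y^t(\,\cdot\,;J)$.\\
\hspace*{1.2cm} {\bf For $s=0,\dots,k(k+1)-1$:}\\
\hspace*{1.8cm} Evaluate $w=\nabla V\big(y(\frac{s+\zeta}k)\big)$.\\
\hspace*{1.8cm} For every $i$, set $g^t_{i,J_i}(z)=w_i$ on the interval $y_i(\frac sk)\le z<y_i(\frac{s+1}k)$.\\
\hspace*{.6cm} Set $\Lambda_i^t=\Lambda_i^{t-1}+g_i^t$ for all $i$.\\
{\bf Output:} $\hat q=\tilde q_{X^{t,r}}$, with $(t,r)$ uniform on $[T]\times[k]$.
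\caption{Sweeping particle VI}\label{alg}
\end{algorithm}

Every particle takes part in exactly one sweep per round, so Algorithm~\ref{alg} fills each table $g_i^t$ completely. It uses $k^4(k+1)$ gradient evaluations and $O(mk^8)$ further operations.

\begin{remark}[Crossing barriers]
A PAVI particle feels the force only at its current position. Here every particle is carried across the whole interval in every round, so it also learns about distant wells. All coordinates move together, and one gradient evaluation informs all $m$ tables. This is why the number of evaluations does not depend on $m$.
\end{remark}

\section{Theoretical analysis}\label{sec-theory}

Let $G_i=\sup_x|\partial_iV(x)|$, where $x$ ranges over the cube. We measure the size of $V$ by a number $G>0$ such that
\begin{equation}\label{eq-G}
\frac1m\sum_{i=1}^mG_i^2\le G^2 .
\end{equation}
In particular, $\sum_iG_i\le Gm$.

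\begin{assumption}\label{ass}
The potential $V$ is submodular and satisfies \eqref{eq-G}.
\end{assumption}

If $V$ is submodular and $\nabla V$ is $L$-Lipschitz, one may take $G=m^{-1/2}\|\nabla V(\zero)\|_2+2L$; see Lemma~\ref{lem-G}. Thus $G$ is dimension-free under the usual smoothness condition, provided the gradient at one corner is of order one per coordinate.

\begin{theorem}[Global optimization]\label{thm-main}
Under Assumption~\ref{ass}, the output of Algorithm~\ref{alg} satisfies
\[
\EE\,\KL(\hat q\|p)\le\min_{q\in\cQ}\KL(q\|p)+\frac{(10G+1)\,m}{k}.
\]
For $\varepsilon\in(0,1]$, an expected gap of $\varepsilon m$ therefore costs $O\big(((1+G)/\varepsilon)^5\big)$ gradient evaluations.
\end{theorem}

The error has three sources.
\begin{itemize}
\item Particle approximation: passing from densities to arrays and back costs $(4G+1)m/k$.
\item Sweep discretization: recording a single force on each step costs $2Gm/k$.
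\item Learning the forces: the regret over $k^2$ rounds costs $3.5\,Gm/k$.
\end{itemize}
There is no term for initialization or for non-convexity. Taking $\varepsilon=\delta/m$ gives an absolute gap $\delta$ in time polynomial in $m$, $G$ and $1/\delta$.

The result extends to the whole space. Let $\cQ_R$ be the set of product densities on $\RR^m$ with $\EE\exp(X_i^2/R^2)\le2$ for every $i$.

\begin{corollary}[Targets on $\RR^m$]\label{cor-unbounded}
Let $p\propto e^{-V}$ be a totally positive density on $\RR^m$ with $-LI\preceq\nabla^2V\preceq LI$.
\begin{enumerate}
\item Suppose that $K=LR^2\ge1$ and $\|\nabla V(\zero)\|_2\le LR\sqrt m$, and let $\varepsilon\in(0,1/2]$. Run on a suitable box, Algorithm~\ref{alg} uses $O\big((K\varepsilon^{-1}\log(K/\varepsilon))^5\big)$ gradient evaluations and achieves
\[
\EE\,\KL(\hat q\|p)\le\inf_{q\in\cQ_R}\KL(q\|p)+\varepsilon m .
\]
\item Suppose that $\|\nabla V(\zero)\|_2^2\le Lm$ and $V(x)\ge V(\zero)+\frac\alpha2\|x\|_2^2-\beta m$, with $0<\alpha\le L$ and $\beta\ge0$. Put $\kappa=L/\alpha$. Then every minimizer over all product densities lies in $\cQ_R$ for $R^2=Cm\kappa(1+\beta+\log\kappa)/\alpha$, where $C$ is universal. Hence MFVI is solvable to absolute gap $\delta$ in time polynomial in $m,\kappa,\beta$ and $1/\delta$.
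\end{enumerate}
\end{corollary}

We return to the cube and compare $\hat q$ with the target itself. Define
\[
\omega_i=\sup\ \EE\big|\partial_iV(z,Y_{-i})-\EE\,\partial_iV(z,Y_{-i})\big| .
\]
The supremum is over values $z\in[0,1]$ of the $i$-th argument and over vectors $Y_{-i}$ with independent coordinates in $[0,1]$.

\begin{theorem}[Accuracy]\label{thm-accuracy}
Under Assumption~\ref{ass},
\[
\EE\,\KL(\hat q\|p)\le\sum_{i=1}^m\omega_i+\frac{(10G+1)\,m}k .
\]
In particular, if $V$ is twice continuously differentiable,
\begin{equation}\label{eq-accuracy}
\min_{q\in\cQ}\KL(q\|p)\le\sum_{i=1}^m\omega_i\le\frac12\sum_{i=1}^m\Big(\sum_{j\ne i}\|\partial_i\partial_jV\|_\infty^2\Big)^{1/2}.
\end{equation}
\end{theorem}

Suppose, for instance, that each variable interacts with at most $d$ others and that the mixed derivatives are $O(1/d)$. Then the mean-field error is $O(m/\sqrt d)$. This holds on every graph, for interactions of any order, and across phase transitions. Total positivity cannot be dropped.

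\begin{proposition}\label{prop-code}
There are smooth potentials on $[0,1]^m$ with $\max_iG_i=O(1)$ and $\max_{i,j}\|\partial_i\partial_jV\|_\infty=O(1/m)$ for which $\min_{q\in\cQ}\KL(q\|p)\ge m/8-o(m)$.
\end{proposition}

When two modes tie, a small gap cannot imply a small distance to a given optimizer. Under total positivity, such ties are detected by a single concave function of one variable. For $\cA\in\{\cQ,\cP\}$, let
\[
\varphi_\cA(h)=\min_{\nu\in\cA}\Big\{\cF(\nu)-h\,\EE_\nu\sum_iX_i\Big\}.
\]

\begin{theorem}[Wasserstein guarantees]\label{thm-wasserstein}
Let Assumption~\ref{ass} hold. For $\cA\in\{\cQ,\cP\}$, $\nu,\nu'\in\cA$ and $a>0$,
\begin{equation}\label{eq-transport}
a\,\cW_1(\nu,\nu')\le\cF(\nu)+\cF(\nu')-\varphi_\cA(a)-\varphi_\cA(-a).
\end{equation}
Let $p_h\propto p(x)e^{h\sum_ix_i}$. Its mean-field optimizer $q_h$ is unique for all but countably many $h$. Draw $h$ uniformly from $[-\frac12,\frac12]$ and run Algorithm~\ref{alg} on $p_h$ with the bound $G+\frac12$. Then, with $\varepsilon=(10G+6)/k$,
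\[
\frac1m\EE\,\cW_1(\hat q,q_h)\le2\sqrt\varepsilon,\qquad
\frac1m\EE\,\cW_1(\hat q,p_h)\le2\Big(\varepsilon+\frac1m\sum_i\omega_i\Big)^{1/2}.
\]
\end{theorem}

No random field is needed if $2\varphi_\cA(0)-\varphi_\cA(a)-\varphi_\cA(-a)=O(a^2m)$. In that case \eqref{eq-transport} gives bounds of the same order for $p$ itself.

We next ask whether any other condition on the factors of a model could replace convexity. Fix a finite set $\Gamma$ of twice continuously differentiable functions, each defined on a unit cube of some dimension. A \emph{$\Gamma$-model} is a potential
\[
V(x)=\sum_\ell w_\ell\,\psi_\ell\big(b_{\ell,1}+a_{\ell,1}x_{i(\ell,1)},\ b_{\ell,2}+a_{\ell,2}x_{i(\ell,2)},\ \dots\big)+\sum_i(u_ix_i^2+v_ix_i),
\]
where $\psi_\ell\in\Gamma$. All coefficients are rational, and the $w$'s, $a$'s and $u$'s are nonnegative. Each map $t\mapsto b+at$ sends $[0,1]$ into itself, and the nonconstant arguments of a factor use distinct variables. In words, factors may be weighted, shifted and rescaled, and Gaussian priors may be added.

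\begin{theorem}[Dichotomy]\label{thm-dichotomy}
\begin{enumerate}
\item Suppose that all members of $\Gamma$ are convex, or that all are submodular. For any $\Gamma$-model satisfying \eqref{eq-G}, one can compute a product density with expected gap at most $\varepsilon m$. The number of arithmetic operations and evaluations of factor gradients is polynomial in the size of the model, $G$ and $1/\varepsilon$.
\item Otherwise there is a constant $G$ with the following property. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm produces, for every $\Gamma$-model satisfying \eqref{eq-G}, a polynomial-time sampler for a product density with expected gap at most $m$.
\end{enumerate}
\end{theorem}

One might expect a smaller variational family to be easier to optimize. The last result shows that the opposite can happen.

\begin{theorem}[Diagonal Gaussians are hard]\label{thm-gaussian}
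There are constants $\varepsilon_0>0$, $L$ and $R$, and a totally positive density $p$ on $\RR^m$ for each cubic graph on $m$ vertices, such that:
\begin{enumerate}
\item Part 1 of Corollary~\ref{cor-unbounded} applies with these $L$ and $R$, and $\cQ_R$ contains every mean-field optimizer. Thus nonparametric MFVI is solved to expected gap $\varepsilon m$ with $O\big((\varepsilon^{-1}\log(1/\varepsilon))^5\big)$ gradient evaluations.
\item Given the graph, it is NP-hard to find a Gaussian with diagonal covariance whose divergence from $p$ is within $\varepsilon_0m$ of the best such Gaussian.
\end{enumerate}
\end{theorem}

The reason is that Lemma~\ref{lem-lattice} needs a family closed under maxima and minima of quantile functions. The Gaussian family is not closed in this sense, whereas $\cQ$ is.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-accuracy}}

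We prove both theorems by comparing $\hat q$ with a fixed density $\nu$. It is either a minimizer of $\cF$ over $\cQ$, or $p$ itself.

\subsubsection{Step 1: The recorded forces}

Condition on all rounds before $t$, and write $\EE_t$ for the conditional expectation. The replicas of round $t$ are then fixed. They are ordered by Lemma~\ref{lem-response}, so each $y^t(\cdot\,;J)$ is a sweep. Let $\gamma_i^t(J,z)$ be its force profile. Define tables $\bar g^t_i$ by
\[
\bar g^t_{i,j}(z)=\EE\big[\gamma_i^t(J,z)\mid J_i=j\big],\qquad J\text{ uniform on }[k]^m .
\]
Both $g_i^t$ and $\bar g_i^t$ are bounded by $G_i$. The points $y^t(r;J)$ lie on the sweep. Averaging the equality case of Lemma~\ref{lem-sweep} over $J$ gives
\begin{equation}\label{eq-tight}
\cE(X^{t,r})=V(\zero)+\sum_i\Big(\bar g_i^t[X_i^{t,r}]+\Psi(X_i^{t,r})\Big).
\end{equation}

Fix a particle $(i,j)$. The index $b$ of its sweep is determined by $\sigma_i$. Given $\sigma_i$, the other labels in that sweep are independent and uniform. On step $s$, the particle moves at constant speed over an interval $I_s$ of length at most $1/k$. This interval does not depend on the other labels. Since $\zeta$ is uniform,
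\[
\EE_t\int_{I_s}g^t_{i,j}(z)\rd z=\int_{I_s}\bar g^t_{i,j}(z)\rd z .
\]
Up to an endpoint, $[0,X^{t,r}_{i,j}]$ is a union of such intervals. Any other interval $[0,x_j]$ is such a union together with part of one more. Therefore
\begin{equation}\label{eq-unbiased}
\EE_t\,g_i^t[X_i^{t,r}]=\bar g_i^t[X_i^{t,r}],\qquad
\EE_t\,g_i^t[x]\le\bar g_i^t[x]+\frac{2G_i}k\quad\text{for every fixed }x\in\cC .
\end{equation}

\subsubsection{Step 2: Regret of one coordinate}

Fix $i$ and a realization of the algorithm. We claim that every $x\in\cC_0$ satisfies
\begin{equation}\label{eq-regret}
\frac1{Tk}\sum_{t,r}\Big(g_i^t[X_i^{t,r}]+\Psi(X_i^{t,r})\Big)
\le\frac1T\sum_tg_i^t[x]+\Psi(x)+\frac G{2k}+\frac{G_i}k\Big(\frac{2G_i}G+1\Big).
\end{equation}
Drop the index $i$ from the tables. For $\theta\in\RR$, set
\[
x^t(\theta)=\sM_t(\Lambda^{t-1}-\theta),\qquad
\tilde x^t(\theta)=\sM_t(\Lambda^t-\theta),\qquad
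M_t(\theta)=\min_{\cC_0}\big\{t\Psi+(\Lambda^t-\theta)[\,\cdot\,]\big\}.
\]
Using first the optimality of $x^t$ and then the definition of $M_{t-1}$,
\begin{align*}
M_t&=t\Psi(\tilde x^t)+(\Lambda^{t-1}-\theta)[\tilde x^t]+g^t[\tilde x^t]\\
&\ge t\Psi(x^t)+(\Lambda^{t-1}-\theta)[x^t]+g^t[\tilde x^t]
\ \ge\ M_{t-1}+\Psi(x^t)+g^t[\tilde x^t].
\end{align*}
Also $M_0=-\max(\theta,0)$, so $M_T-M_0\le T\Psi(x)+\Lambda^T[x]+|\theta|$. Summing over $t$ gives
\begin{equation}\label{eq-leader}
\sum_t\big(g^t[x^t]+\Psi(x^t)\big)\le T\Psi(x)+\Lambda^T[x]+|\theta|+\sum_t\big(g^t[x^t]-g^t[\tilde x^t]\big).
\end{equation}

Since $|g^t|\le G_i$, Lemma~\ref{lem-response} places both $x^t(\theta)$ and $\tilde x^t(\theta)$ between $x^t(\theta-G_i)$ and $x^t(\theta+G_i)$. Let $f_t(\theta)$ be the average of the $k$ entries of $x^t(\theta)$. It is nondecreasing with values in $[0,1]$, and
\[
g^t[x^t(\theta)]-g^t[\tilde x^t(\theta)]\le G_i\big(f_t(\theta+G_i)-f_t(\theta-G_i)\big).
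\]
The fields $\theta_r$ are $G$ apart. Hence the intervals $(\theta_r-G_i,\theta_r+G_i]$ split into at most $2G_i/G+1$ families of disjoint intervals. Over each family, the increments of $f_t$ sum to at most one. Now average \eqref{eq-leader} over $\theta=\theta_1,\dots,\theta_k$ and divide by $T$. Since $|\theta_r|/T\le G/(2k)$, we obtain \eqref{eq-regret}.

\subsubsection{Step 3: The comparison density}

Let $Y$ be the Knothe representation of $\nu$, built from a uniform vector $U$ that is independent of the algorithm. Put $J_i=\lceil kU_i\rceil$, so that $J$ is uniform on $[k]^m$. Let $x_i\in\cC_0$ be the configuration that Lemma~\ref{lem-discrete}(2) assigns to the conditional law of $Y_i$ given $Y_{<i}$. It is a function of $U_{<i}$, and so it is independent of $J_i$. That lemma and the chain rule give
\begin{equation}\label{eq-comparator}
\sum_i\EE\,\Psi(x_i)\le-H(\nu),\qquad\EE|Y_i-x_{i,J_i}|\le\frac2k .
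\end{equation}

Fix a realization of the algorithm and a round $t$, and take expectations over $U$ only. Then
\[
\EE\,\bar g_i^t[x_i]=\EE\int_0^{x_{i,J_i}}\bar g^t_{i,J_i}(z)\rd z
\le\EE\int_0^{Y_i}\gamma_i^t(J,z)\rd z+\frac{2G_i}k+e_i,
\]
where
\[
e_i=\EE\int_0^{Y_i}\big(\bar g^t_{i,J_i}(z)-\gamma_i^t(J,z)\big)\rd z .
\]

If $\nu\in\cQ$, then $Y_i$ is a function of $U_i$. Conditioning on $U_i$ shows that $e_i=0$.

For general $\nu$, fix $J_i$ and $z$. These determine the time $\tau$ at which coordinate $i$ passes $z$. Thus $\gamma_i^t(J,z)=\partial_iV(z,y^t_{-i}(\tau;J))$, and the coordinates of $y_{-i}^t(\tau;J)$ are independent. It follows that
\[
e_i\le\int_0^1\EE\big|\bar g^t_{i,J_i}(z)-\gamma_i^t(J,z)\big|\rd z\le\omega_i .
\]

Set $\Omega=0$ if $\nu\in\cQ$, and $\Omega=\sum_i\omega_i$ otherwise. Apply Lemma~\ref{lem-sweep} to the point $Y$ and the sweep $y^t(\cdot\,;J)$. Together with \eqref{eq-comparator}, this yields
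\begin{equation}\label{eq-lower}
V(\zero)+\sum_i\EE\big(\bar g_i^t[x_i]+\Psi(x_i)\big)\le\cF(\nu)+\frac{2Gm}k+\Omega .
\end{equation}

\subsubsection{Step 4: Combining the estimates}

Apply \eqref{eq-regret} with $x=x_i$, and sum over $i$. By \eqref{eq-G}, the last two terms contribute at most $3.5\,Gm/k$. Take expectations and use \eqref{eq-tight}, \eqref{eq-unbiased} and \eqref{eq-lower}. The second part of \eqref{eq-unbiased} applies because $x_i$ is independent of the algorithm. We get
\[
\frac1{Tk}\sum_{t,r}\EE\,\cE(X^{t,r})\le\cF(\nu)+\Omega+\frac{7.5\,Gm}k .
\]
Lemma~\ref{lem-discrete}(1) then gives $\EE\,\cF(\hat q)\le\cF(\nu)+\Omega+(9.5G+1)m/k$. A minimizer over $\cQ$ yields Theorem~\ref{thm-main}. The choice $\nu=p$ yields the first claim of Theorem~\ref{thm-accuracy}.

Letting $k\to\infty$ proves the first inequality in \eqref{eq-accuracy}. Changing $Y_j$ changes $\partial_iV(z,Y_{-i})$ by at most $\|\partial_i\partial_jV\|_\infty$. By the Efron--Stein inequality, its variance is at most $\frac14\sum_{j\ne i}\|\partial_i\partial_jV\|_\infty^2$. This proves the second inequality. \qed

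\subsection{Proof of Corollary \ref{cor-unbounded}}

\emph{Part 1.} Let $B\ge R$, and let $q\in\cQ_R$ have finite entropy. For $X\sim q$, put $t_i=\PP(|X_i|>B)$, so that $t_i\le t:=2e^{-B^2/R^2}$. Obtain $X'$ by replacing each coordinate outside $[-B,B]$ with an independent uniform point of that interval. Its law $q'$ is a product density on the box.

Jensen's inequality gives $\EE[X_i^2\mid|X_i|>B]\le R^2\log(2/t_i)$ when $t_i>0$. Hence $\EE\|X-X'\|_2^2=O(mR^2\sqrt t)$. Moreover, $\EE\|\nabla V(X)\|_2^2\le4L^2R^2m$. By smoothness,
\[
\EE V(X')-\EE V(X)=O(Kmt^{1/4}).
\]
For the entropy, let $H_{\rm in}$ and $H_{\rm out}$ be the entropies of $X_i$ conditioned to lie inside and outside $[-B,B]$. Let $H_2$ be the binary entropy. Then
\[
H(q^i)=H_2(t_i)+(1-t_i)H_{\rm in}+t_iH_{\rm out},\qquad
H(q'^i)\ge(1-t_i)H_{\rm in}+t_i\log(2B),
\]
where the inequality uses concavity. Since $H_{\rm out}\le\frac12\log(2\pi eR^2\log(2/t_i))$, the loss is $O(\sqrt t)$ per coordinate. Taking $B^2=CR^2\log(K/\varepsilon)$ with $C$ large gives $\KL(q'\|p)\le\KL(q\|p)+\varepsilon m/2$.

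The potential $x\mapsto V(B(2x-\one))$ on the unit cube is submodular and has a $4LB^2$-Lipschitz gradient. Its gradient at $\zero$ has norm at most $4LB^2\sqrt m$. By Lemma~\ref{lem-G}, we may take $G=12LB^2$. Apply Theorem~\ref{thm-main} with $k=\lceil2(10G+1)/\varepsilon\rceil$.

\emph{Part 2.} Normalize $V(\zero)=0$, so that $V(x)\le m/2+L\|x\|_2^2$. Let $q_*$ be a minimizer and put $S=\EE_{q_*}\|X\|_2^2$. We have $H(q_*)\le\frac\alpha4S+\frac m2\log(4\pi/\alpha)$. Comparing $q_*$ with $N(\zero,I/L)$ gives
\[
\frac\alpha4S\le m\Big(\beta+1+\frac12\log(2\kappa)\Big).
\]
Optimality in coordinate $i$ means that $q_*^i\propto e^{-\bar V_i}$, where $\bar V_i(z)=\EE_{q_*}V(z,X_{-i})$. Our bounds on $V$ give
\[
\frac\alpha2z^2-\beta m\le\bar V_i(z)\le\frac m2+LS+Lz^2 .
\]
Therefore $\EE_{q_*}e^{\alpha X_i^2/4}\le e^A$, with $A=\beta m+m/2+LS+\log(2\sqrt\kappa)$. By Jensen's inequality, $q_*\in\cQ_R$ whenever $R^2\ge4A/(\alpha\log2)$. Such an $R$ also meets the conditions of Part 1. \qed

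\subsection{Proof of Proposition \ref{prop-code}}

By the Gilbert--Varshamov bound, there is a set $\cK\subseteq\{0,1\}^m$ of at least $e^{m/8}$ points with pairwise $\ell_1$ distances at least $m/4$. Fix a smooth $\phi:\RR\to[0,1]$ that equals $1$ on $[0,1/40]$ and $0$ on $[1/20,\infty)$. Put
\[
V_c(x)=-4m\,\phi(\|x-c\|_1/m),\qquad V=\sum_{c\in\cK}V_c .
\]
On the cube, $\|x-c\|_1$ is affine in $x$. The $V_c$ have disjoint supports, so the derivative bounds hold. The integral $Z_1=\int e^{-V_c}$ does not depend on $c$ and is at least $(e^4/40)^m$. Since $Z-1=|\cK|(Z_1-1)$, we have $\log Z\ge\log Z_1+m/8-\log2$ for large $m$.

Let $X\sim q\in\cQ$ and $D(x)=\min_c\|x-c\|_1/m$. We claim that some $c$ satisfies $\PP(V(X)\ne V_c(X))=o(1)$, uniformly in $q$. By McDiarmid's inequality, $|D(X)-\EE D(X)|<0.01$ except with probability $2e^{-m/5000}$.

If $\EE D(X)\ge0.06$, then $V(X)=V_c(X)=0$ with high probability for any $c$. Otherwise, change $X$ into an independent copy $X'$ one coordinate at a time. All $m+1$ resulting points have law $q$, so with high probability all have $D\le0.07$. Consecutive points are within distance one, and thus have the same nearest element of $\cK$. Hence $X$ and $X'$ have the same nearest element with probability $1-o(1)$. It follows that one $c$ is nearest to $X$ with probability $1-o(1)$, which proves the claim.

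Consequently, $\cF(q)\ge\EE_qV_c-H(q)-o(m)\ge-\log Z_1-o(m)$. Adding $\log Z$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm-wasserstein}}

We may assume that $\nu$ and $\nu'$ have finite entropy. In the notation of Lemma~\ref{lem-lattice}, $\nu^\pm\in\cA$, and so
\[
\varphi_\cA(a)+\varphi_\cA(-a)\le\cF(\nu^+)+\cF(\nu^-)-a\,\EE\sum_i\big(X_i\vee X_i'-X_i\wedge X_i'\big).
\]
The last expectation equals $\EE\|X-X'\|_1$. Lemma~\ref{lem-lattice} now gives \eqref{eq-transport}.

The function $\varphi=\varphi_\cA$ is concave, with slopes in $[-m,0]$. Put $\chi_h(a)=2\varphi(h)-\varphi(h+a)-\varphi(h-a)\ge0$. The potential of $p_h$ is submodular, so \eqref{eq-transport} applies to it. If $\nu_h$ is a minimizer for the field $h$, and $\nu\in\cA$ exceeds the minimum by $\Delta$, then
\begin{equation}\label{eq-stability}
\cW_1(\nu,\nu_h)\le\frac{\Delta+\chi_h(a)}a .
\end{equation}
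If $\varphi$ is differentiable at $h$, then $\chi_h(a)=o(a)$, and the minimizer is unique. This covers all but countably many $h$. Furthermore,
\[
\int_\RR\chi_h(a)\rd h=\int_0^a\!\int_\RR\big(\varphi'(h-s)-\varphi'(h+s)\big)\rd h\rd s\le a^2m .
\]
Average \eqref{eq-stability} with $\nu=\hat q$. For $\cA=\cQ$, Theorem~\ref{thm-main} gives $\EE\Delta\le\varepsilon m$. For $\cA=\cP$, we have $\nu_h=p_h$, and Theorem~\ref{thm-accuracy} gives $\EE\Delta\le\varepsilon m+\sum_i\omega_i$, since the field does not change $\omega_i$. Optimizing over $a$ proves both bounds. \qed

\subsection{Proof of Theorem \ref{thm-dichotomy}}

\emph{Part 1.} The operations that build a $\Gamma$-model preserve convexity, and they preserve submodularity. In the submodular case, apply Theorem~\ref{thm-main}.

In the convex case, $\cE$ is convex on $\cC^m$. This set has diameter at most $\sqrt{mk}$, and projection onto it is isotonic regression followed by clipping. A random label vector gives an unbiased gradient of $\cE$ from one evaluation of $\nabla V$. The partial derivatives of $\Psi$ are bounded by $k$, so the second moment of this gradient is at most $2G^2m+2mk^3$. On a convex set of diameter $D$, with unbiased gradients of second moment at most $M^2$, averaged projected stochastic gradient descent has expected error $O(DM/\sqrt n)$ after $n$ steps \cite{NJLS09}. Thus polynomially many steps minimize $\cE$ to within $\varepsilon m/2$.

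By Lemma~\ref{lem-discrete}(2), $\min\cE\le\min_\cQ\cF+2Gm/k$. Lemma~\ref{lem-discrete}(1), with $k\ge2(4G+1)/\varepsilon$, completes the argument.

\emph{Part 2.} We use the following result \cite{AK00}: there is $c_0>0$ such that it is NP-hard to find, in a cubic graph on $n$ vertices, a cut within $c_0n$ of the maximum.

Use the coordinates $y=2x-\one\in[-1,1]^m$. Call a function \emph{expressible} if, up to additive constants, it is a uniform limit of $\Gamma$-models. Expressible functions are closed under sums and nonnegative multiples, and they include all linear functions and each $y_i^2$.

Let $\psi\in\Gamma$, let $z$ be an interior point of its domain, and let $D$ be a nonnegative diagonal matrix. As $\lambda\downarrow0$,
\[
\lambda^{-2}\big(\psi(z+\lambda Dy)-\psi(z)-\lambda\nabla\psi(z)^\top Dy\big)\to\tfrac12\,y^\top D\,\nabla^2\psi(z)\,Dy
\]
uniformly on $[-1,1]^{\dim z}$. The limit is therefore expressible. We build two functions from such limits.

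Some member of $\Gamma$ is not submodular, so one of its Hessians has a positive off-diagonal entry. Keep the two corresponding variables, rescale, and add squares. This shows that
\[
P(y,y')=yy'+c\,(y^2+y'^2)
\]
is expressible for some $c>0$.

Some member of $\Gamma$ is not convex, so one of its Hessians has a minimal principal submatrix that is not positive semidefinite. Let $d$ be its size, and add a small multiple of the identity to it. We obtain an expressible quadratic form with matrix $\left(\begin{smallmatrix}a&b^\top\\ b&A\end{smallmatrix}\right)$, where $A\succ0$ and $a-b^\top A^{-1}b<0$. (If $d=1$, then $A$ and $b$ are absent.) Rescale the last $d-1$ variables so that their optimal values lie in $[-1,1]$ whenever $|y|\le1$. After multiplying by a constant, we have an expressible $\Theta$ with
\[
\min_{z\in[-1,1]^{d-1}}\Theta(y,z)=-y^2\qquad\text{for }|y|\le1 .
\]

Given a cubic graph with $n$ vertices and edge set $E$, define on $m=dn$ variables
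\[
W(y,z)=\sum_{uv\in E}P(y_u,y_v)+3c\sum_v\Theta(y_v,z_v).
\]
Then $\min_zW=\sum_{uv\in E}y_uy_v$, which is multilinear. So $\min W=|E|-2\,\mathrm{maxcut}$. From any point $(y,z)$, draw independent signs $s_v$ with means $y_v$. The expected size of the resulting cut is at least $(|E|-W(y,z))/2$.

In the coordinates $x$, the partial derivatives of $W$ are bounded by a constant $C_0$. Fix a small $\eta>0$. Replace $P$ and $\Theta$ by fixed $\Gamma$-models, to get a $\Gamma$-model $\widetilde W$ that is within $\eta m$ of $W$ up to an additive constant, which we ignore. Put $V=\beta\widetilde W$ for an integer $\beta\ge(1+\log(1/\eta))/\eta$. This potential satisfies \eqref{eq-G} with a constant $G$.

Every density on the cube has $H\le0$, so $\cF(q)\ge\beta(\EE_qW-\eta m)$. The uniform density on a subcube of side $\eta$ containing a minimizer of $W$ shows that
\[
\min_\cQ\cF\le\beta\big(\min W+(C_0+1)\eta m\big)+m\log(1/\eta).
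\]
An expected gap of at most $m$ therefore implies $\EE W\le\min W+(C_0+3)\eta m$. Sampling and rounding gives a cut whose expected deficit is at most $(C_0+3)d\eta n/2$. Neither $C_0$ nor $d$ depends on $\eta$, so we can make this less than $c_0n/3$. By Markov's inequality, the cut is within $c_0n$ of the maximum with probability at least $2/3$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$. \qed

\subsection{Proof of Theorem \ref{thm-gaussian}}

\subsubsection{Step 1: A site with a narrow and a wide optimum}

Let $U(x)=ax^2/2-\cos x$ with $a>0$. Up to a constant, the free energy of $N(\mu,v)$ is
\[
f(\mu,v)=\frac a2(\mu^2+v)-e^{-v/2}\cos\mu-\frac12\log v .
\]
It has compact sublevel sets, and for each $v$ it is uniquely minimized at $\mu=0$. The function $g(v)=f(0,v)$ satisfies $2g''(v)=v^{-2}(1-\frac12v^2e^{-v/2})$. Now $v^2e^{-v/2}$ is unimodal, with maximum $16e^{-2}>2$ at $v=4$. So $g$ is strictly convex, then strictly concave on an interval around $4$, then strictly convex. It has at most one local minimum on each side of $4$, and none at $4$.

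The difference $\min_{v\le4}g-\min_{v\ge4}g$ is continuous in $a$. It tends to $+\infty$ as $a\to0$, and to $-\infty$ as $a\to\infty$. Fix $a$ at which it vanishes. Then $f$ has exactly two global minimizers $(0,v_-)$ and $(0,v_+)$, with $v_-<4<v_+$.

\subsubsection{Step 2: An attractive coupling that repels variances}

Let $\Phi$ be the standard normal distribution function. For $X\sim N(0,v)$,
\[
\EE\,\Phi(X-1)=\Phi\big(-1/\sqrt{1+v}\big),\qquad\EE\,\Phi(X+1)=1-\EE\,\Phi(X-1).
\]
The first quantity is strictly increasing in $v$, and the second is strictly decreasing. Hence there are increasing affine images $\phi_1$ of $\Phi(\cdot-1)$ and $\phi_2$ of $\Phi(\cdot+1)$ such that
\[
\EE\,\phi_1=\pm1,\qquad\EE\,\phi_2=\mp1\qquad\text{under }N(0,v_\pm).
\]
Let $M$ bound $|\phi_1|$ and $|\phi_2|$. Orient the edges of the cubic graph arbitrarily, and set
\[
V(x)=\sum_iU(x_i)-\delta\sum_{(i,j)\in E}\phi_1(x_i)\phi_2(x_j),
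\]
with a constant $\delta>0$ chosen below. Since $\phi_1$ and $\phi_2$ are increasing, $V$ is submodular. Its Hessian is bounded, and $\partial_iV(x)=ax_i+O(1)$ uniformly. Each marginal of a mean-field optimizer is proportional to $e^{-\bar V_i}$ with $\bar V_i'(z)=az+O(1)$. It is therefore sub-Gaussian with a constant parameter. Taking $R$ large enough proves Part 1.

\subsubsection{Step 3: Reduction from maximum cut}

For a product Gaussian with parameters $(\mu_i,v_i)$, let $A_i=\EE\,\phi_1(X_i)$ and $B_i=\EE\,\phi_2(X_i)$. Up to a constant, its divergence from $p$ is
\[
F=\sum_if(\mu_i,v_i)-\delta\sum_{(i,j)\in E}A_iB_j .
\]
Using only the two optimal site laws shows that $\inf F\le m\min f+\delta\min_s\sum_Es_is_j$, where $s$ ranges over sign vectors.

Conversely, put $s_i=1$ if $v_i>4$ and $s_i=-1$ otherwise. Fix $\eta=\min(1,c_0/3)$. Call $i$ \emph{good} if $|A_i-s_i|\le\eta$ and $|B_i+s_i|\le\eta$. By compactness there is $c_\eta>0$ such that $f(\mu_i,v_i)\ge\min f+c_\eta$ whenever $i$ is not good. An edge with two good endpoints has $-A_iB_j\ge s_is_j-3\eta$. Any edge has $-A_iB_j\ge s_is_j-(M^2+1)$. Choose $\delta=c_\eta/(3(M^2+1))$. Each vertex has three edges, so
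\[
F\ge m\min f+\delta\sum_Es_is_j-\frac92\delta\eta m .
\]
Set $\varepsilon_0=\delta\eta$. If $F\le\inf F+\varepsilon_0m$, then $\sum_Es_is_j$ is within $5.5\,\eta m$ of its minimum. The cut $s$ is then within $3\eta m\le c_0m$ of the maximum. This proves Part 2. \qed

\section{Technical lemmas}\label{sec-lemmas}

\begin{lemma}[Monotone response]\label{lem-response}
The function $t\Psi+g[\,\cdot\,]$ has a largest minimizer $\sM_t(g)$ on $\cC_0$. If $g\ge g'$ pointwise, then $\sM_t(g)\le\sM_t(g')$.
\end{lemma}

\begin{proof}
The set $\cC_0$ is closed under $\vee$ and $\wedge$. For $x,x'\in\cC_0$, the $j$-th spacings of $x\vee x'$ and $x\wedge x'$ lie between those of $x$ and $x'$, and have the same sum. Since $\Psi$ is a sum of convex functions of the spacings, it is submodular. Also $g[x\vee x']+g[x\wedge x']=g[x]+g[x']$. Thus $F_g=t\Psi+g[\,\cdot\,]$ is submodular.

Let $g\ge g'$, and let $x$ and $x'$ minimize $F_g$ and $F_{g'}$, respectively. Then
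\[
F_{g'}(x\vee x')-F_{g'}(x')\le F_{g'}(x)-F_{g'}(x\wedge x')\le F_g(x)-F_g(x\wedge x')\le0 .
\]
So $x\vee x'$ minimizes $F_{g'}$. Taking $g=g'$ shows that a largest minimizer exists. Taking $x'=\sM_t(g')$ shows that $x\le x'$.
\end{proof}

\begin{lemma}[Discretization]\label{lem-discrete}
\begin{enumerate}
\item If \eqref{eq-G} holds, then $\cF(\tilde q_X)\le\cE(X)+(2G+1)m/k$ for every $X\in\cC^m$.
\item Let $\mu$ be a density on $[0,1]$ with quantile function $Q$, where $Q(0)=0$ and $Q(1)=1$. Define $x\in\cC_0$ by $x_j=k^{-2}\lfloor k^2Q(j/k)\rfloor$. Then $\Psi(x)\le-H(\mu)$, and $\EE|Q(U)-x_{\lceil kU\rceil}|\le2/k$ for $U$ uniform on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, direct computation gives $H(\mu_x)=-\Psi(x)-\log(1+1/k)$ and $|\xi_j-x_j|\le1/k$. Draw $J$ uniformly from $[k]$, and then $\Xi$ uniformly from $[\xi_{J-1},\xi_J]$. Then $\Xi\sim\mu_x$ and
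\[
\EE|\Xi-x_J|\le\frac1k\sum_j(\xi_j-\xi_{j-1})+\frac1k\le\frac2k .
\]
Use this coupling independently in each coordinate, together with $|V(x)-V(y)|\le\sum_iG_i|x_i-y_i|$.

For Part 2, let $l_j=Q(j/k)-Q((j-1)/k)$. The corresponding intervals each have mass $1/k$, and a density on an interval of length $l_j$ has entropy at most $\log l_j$. Hence $H(\mu)\le\frac1k\sum_j\log(kl_j)$. This is at most $-\Psi(x)$, because $l_j\le x_j-x_{j-1}+k^{-2}$. Finally, the expected distance is at most $\frac1k\sum_jl_j+k^{-2}\le2/k$.
\end{proof}

\begin{lemma}\label{lem-G}
If $V$ is submodular on the cube and $\nabla V$ is $L$-Lipschitz in the Euclidean norm, then \eqref{eq-G} holds with $G=m^{-1/2}\|\nabla V(\zero)\|_2+2L$.
\end{lemma}

\begin{proof}
Since $\partial_iV$ is nonincreasing in the other coordinates, $\partial_iV(\one)-L\le\partial_iV(x)\le\partial_iV(\zero)+L$. Thus
\[
G_i\le|\partial_iV(\zero)|+|\partial_iV(\one)-\partial_iV(\zero)|+L .
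\]
Take Euclidean norms and use $\|\nabla V(\one)-\nabla V(\zero)\|_2\le L\sqrt m$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem-lattice}]
Write $X^+=X\vee X'$ and $X^-=X\wedge X'$. Submodularity gives $V(X^+)+V(X^-)\le V(X)+V(X')$, so it remains to compare entropies.

Given $U_{<i}$, the variables $X_i$ and $X_i'$ are quantile transforms of the same $U_i$. Let $F$ and $F'$ be their conditional distribution functions, which are absolutely continuous. Those of $X_i^+$ and $X_i^-$ are $F\wedge F'$ and $F\vee F'$. The derivatives of $F$ and $F'$ agree almost everywhere on $\{F=F'\}$. Hence, at almost every point, the two new densities are the two old ones in some order. Therefore
\[
H(X_i^+\mid U_{<i})+H(X_i^-\mid U_{<i})=H(X_i\mid X_{<i})+H(X_i'\mid X'_{<i}).
\]
The vectors $X^\pm_{<i}$ are functions of $U_{<i}$, so $H(X_i^\pm\mid X^\pm_{<i})\ge H(X_i^\pm\mid U_{<i})$. Summing over $i$ gives $H(\nu^+)+H(\nu^-)\ge H(\nu)+H(\nu')$. If $\nu,\nu'\in\cQ$, then $X_i^\pm$ depends on $U_i$ alone, and so $\nu^\pm\in\cQ$.
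\end{proof}

\section{Discussions}\label{sec-discussions}

Total positivity supports a theory of nonparametric MFVI parallel to the log-concave one, with global optimization, an accuracy bound and Wasserstein stability. For factor models it is the only such alternative.

Several questions remain. We have no matching lower bound for the exponent $5$ in Theorem~\ref{thm-main}, and we have not tested the algorithm numerically. The bound \eqref{eq-accuracy} is of first order in the interactions, while the log-concave bound of \cite{LMY24} is of second order. Theorem~\ref{thm-dichotomy} concerns classes that allow arbitrary weights and graphs, and it does not exclude tractability under weak coupling or on special graphs. Finally, we do not give a sampler for $p$. Even for ferromagnetic Ising models with mixed fields, that problem is as hard as approximately counting independent sets in bipartite graphs \cite{GJ07}, for which a subexponential algorithm appeared only recently \cite{LY26}.

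\end{document}
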